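\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A Finite Proof of the\\ Contamination Carrying Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Oertel and \'Swi\c atkowski gave a combinatorial condition under which a branched surface carries a pure contamination. We give a short proof of their criterion, in which Farkas' lemma and explicit holonomy maps replace the infinite sequence of splittings. The unbranched sphere and projective plane must be excluded from the statement, and they are the only exceptions.
\end{abstract}

\section{Introduction}

Throughout, $B$ is a closed branched surface with generic branch locus $\Gamma$, embedded in an oriented 3-manifold $M$. We write $N(B)$ for its neighborhood fibered by intervals, and $V(B)$ for the neighborhood in which the annuli of the vertical boundary have been collapsed to cusp curves. The {\it sectors} are the completed components of $B-\Gamma$. Along an arc of $\Gamma$ there is one sector on one side and two on the other. The arc is {\it inward} for the first and {\it outward} for the other two. Locally we can choose a direction ``up'' in the fibers. We then orient $B$ as seen from above, so that this orientation followed by ``up'' is that of $M$. No global choice of ``up'' is assumed.

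The following notions come from \cite{OS,OS2}. A {\it positive contamination} fully carried by $B$ is a smooth plane field on $V(B)$, transverse to the fibers and tangent to the horizontal boundary, whose local defining forms satisfy $\omega\wedge d\omega\ge0$. Smooth means that derivatives of all orders extend continuously from the interior to the boundary. The contamination is {\it pure over} a set $O\subset B$ if $\omega\wedge d\omega>0$ at all interior points of $V(B)$ lying over $O$. It is {\it pure} if it is pure over $B$.

Consider a compact oriented surface $F$ with nonempty boundary, immersed in $N(B)$ transversely to the fibers, except along finitely many disjoint arcs of $\partial F$ called {\it corners}. Suppose that the rest of $\partial F$ runs in the interior of the vertical boundary. Suppose also that each corner is embedded in the fiber over a double point of $\Gamma$ and meets the interior of $N(B)$, and that the projection of $F$ to $B$ has an angle $\pi/2+2n\pi$ there, with $n\ge0$. (Branch curves are taken to cross at right angles.) If there are no corners, $F$ is an immersed surface of contact, or {\it isc}. If there are corners, and the oriented boundary of $F$, seen from above, runs downward at each of them, $F$ is a negative twisted immersed surface of contact, or {\it negative tisc}.

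\begin{thm}\label{Main}
Assume that no component of $B$ is an unbranched sphere or projective plane. If $B$ has neither an isc nor a negative tisc, then it fully carries a pure positive contamination.
\end{thm}

This is Theorem 1.1 of \cite{OS}, where the first assumption is not stated. The two excluded surfaces have no iscs or tiscs, and they carry no pure contamination (Proposition \ref{Sphere}). So Theorem \ref{Main} covers every case in which the original statement is true. In particular, $B$ is allowed to carry closed surfaces.

We deduce the theorem from its numerical form, Theorem 1.2 of \cite{OS}. The weight vectors in it are defined in Section \ref{Weights}.

\begin{thm}\label{MainWeights}
Assume that no component of $B$ is an unbranched sphere or projective plane. If $B$ has neither an isc weight vector nor a negative tisc weight vector, then it fully carries a pure positive contamination.
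\end{thm}

The proof in \cite{OS} splits $B$ infinitely often, preserving the hypothesis at each step. It passes to a limit lamination with negative holonomy, turns this into a continuous foliation, and smooths the foliation. Zannad \cite{Za} adapted the splitting method to construct laminations. Here $B$ is never split. We use the hypothesis once, through Farkas' lemma, to attach a number $k_e$ to each edge $e$ of $\Gamma$. The holonomy along $e$ is then multiplication by $k_e$ in suitable coordinates. A correction \cite{OS3} to the original paper appeared in 2013. Its text was not available to me, so statements and comparisons refer to the arXiv version \cite{OS}. No result of either paper is assumed below.

Several ingredients are known. Lemma \ref{Surface} is contained in Lemmas 2.1 and 2.2 of \cite{OS}, and we prove it in full. The plan of filling in discs with negative holonomy and then purifying is also that of \cite{OS}. Spreading the contact condition along tangent curves goes back to Altschuler \cite{Al} and Eliashberg and Thurston \cite{ET}; we do it by one formula that also works across the branch locus. The use of duality is in the spirit of Sullivan \cite{Su}. Zung \cite{Zu} relates contact structures to inequalities among interval homeomorphisms assigned to the edges of a veering triangulation.

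Section \ref{Weights} reduces Theorem \ref{Main} to Theorem \ref{MainWeights} and finds the numbers $k_e$. Sections \ref{Coordinates} and \ref{Foliation} use them to foliate $V(B)$ near the branch locus. Section \ref{Filling} completes the proof.

\section{Weight Vectors and Duality}\label{Weights}

The {\it vertices} of $\Gamma$ are its double points, together with one auxiliary point on each branch circle that has no double point. They divide $\Gamma$ into {\it edges}. Wherever ``up'' has been chosen, we direct each edge so that its inward sector lies on its left.

Fix a choice of ``up'' at each vertex. The fiber of $V(B)$ over a double point $p$ is divided by two cusp points into intervals $I_1,I_2,I_3$, numbered from the bottom. We name the six germs of sectors at $p$ after the intervals making up their fibers: $S_1,S_2,S_3,S_{12},S_{23},S_{123}$. The lower branch curve consists of half-edges $\alpha,\alpha'$ and the upper one of half-edges $\beta,\beta'$, where $\alpha$ and $\beta$ bound $S_{123}$; see Figure \ref{Double}. The point $p$ is {\it positive} if the boundary of $S_{123}$ arrives along $\alpha$ and leaves along $\beta$, and {\it negative} otherwise. The sign does not depend on the choice of ``up''.

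\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(220,120)(-110,-60)
\put(0,55){\vector(0,-1){110}}
\put(-95,0){\vector(1,0){190}}
\put(4,49){$\alpha$}
\put(5,-55){$\alpha'$}
\put(99,-3){$\beta$}
\put(-109,-3){$\beta'$}
\put(4,5){$p$}
\put(38,24){$S_{123}$}
\put(-68,24){$S_1,\ S_{23}$}
\put(-78,-30){$S_1,\ S_2,\ S_3$}
\put(30,-30){$S_{12},\ S_3$}
\end{picture}
\caption{\small A positive double point from above, with the sectors over each quadrant. At a negative one, $\alpha,\beta'$ point away from $p$ and $\alpha',\beta$ point toward $p$.}
\label{Double}
\end{figure}

Let $w$ assign a real weight $w_S$ to each sector $S$. For an edge $e$, let $\delta_e(w)$ be the weight of the inward sector minus the weights of the two outward sectors. For a double point $p$, put
\begin{equation}\label{Corner}
c_p(w)=w_{123}-w_{12}-w_{23}+w_2=\delta_\alpha-\delta_{\alpha'}=\delta_\beta-\delta_{\beta'}.
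\end{equation}
Let $\mathcal W$ be the cone defined by
$$
w_S\ge0,\qquad \delta_e\ge0,\qquad c_p\ge0\ \ (p\text{ negative}),\qquad c_p=0\ \ (p\text{ positive}).
$$
An integer vector in $\mathcal W$ with some $\delta_e>0$ is an {\it isc weight vector} if all $c_p$ vanish, and a {\it negative tisc weight vector} otherwise. The next lemma shows that Theorem \ref{MainWeights} implies Theorem \ref{Main}.

\begin{lemma}\label{Surface}
If $\mathcal W$ contains an integer vector $w$ with some $\delta_e(w)>0$, then $B$ has an isc or a negative tisc.
\end{lemma}

\begin{proof}
Over each sector $S$ take a surface in $N(B)$ that meets every fiber transversely in $w_S$ points. Along an edge $e$, join the sheets of the lower outward sector, in order, to the lowest sheets of the inward sector. Join those of the upper outward sector to the highest ones. The $\delta_e$ sheets in between are left {\it free}, and end on the vertical boundary.

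Near a double point, number the sheets over $S_{123}$ from the bottom. The lowest $w_1$ and the highest $w_3$ close up into discs. The others belong to chains of quadrants, which we follow in the cyclic order $S_{123},S_{12},S_2,S_{23}$. A full turn leads from sheet $i$ to sheet
$$i-(w_{12}-w_2)+(w_{123}-w_{23})=i+c_p.$$
So a chain that closes up does so after one turn, and gives a disc. Any other chain starts at a free side on $\alpha$ or $\beta'$ and ends at one on $\beta$ or $\alpha'$.

Sheet $i$ is free on $\alpha$ exactly when $w_1<i\le w_1+\delta_\alpha$. It continues to a sheet over $S_{12}$ that is free on $\alpha'$ exactly when $w_1<i\le w_1+\delta_{\alpha'}$. Since $\delta_{\alpha'}\le\delta_\alpha$, every chain ending on $\alpha'$ is a half-disc starting on $\alpha$. Symmetrically, every chain starting on $\beta'$ is a half-disc ending on $\beta$. There remain $c_p$ chains from $\alpha$ to $\beta$, each with an angle $\pi/2+2n\pi$. Realize each as a helicoid whose axis is a segment of the fiber over $p$, joining the lower part of the vertical boundary to the upper part. The axis is a corner. It occurs only if $p$ is negative, so the boundary passes from $\beta$ to $\alpha$, that is, downward.

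The resulting surface has nonempty boundary. A component with boundary, or its orientation double cover, is an isc or a negative tisc.
\end{proof}

We use Farkas' lemma in the following form \cite[Chapter 7]{Sc}: a linear form on $\mathbb R^n$ that is nonnegative wherever the linear forms $\ell_1,\dots,\ell_N$ are all nonnegative is a combination of them with nonnegative coefficients. Write $\alpha_p,\alpha'_p$ for the half-edges $\alpha,\alpha'$ at $p$.

\begin{lemma}\label{Dual}
Under the hypothesis of Theorem \ref{MainWeights} there are real numbers $m_e\ge3$ and $n_p$, with $n_p\ge2$ at negative double points, such that the numbers $k_e$ given by
\begin{equation}\label{Multiplier}
\log_2k_e=m_e+\sum_{p:\ \alpha_p\subset e}n_p-\sum_{p:\ \alpha'_p\subset e}n_p
\end{equation}
satisfy, for every sector $S$,
\begin{equation}\label{Product}
\prod_{e\text{ inward for }S}k_e\ \cdot\prod_{e\text{ outward for }S}k_e^{-1}\ \le\ 1.
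\end{equation}
Here edges are counted as often as they occur in $\partial S$.
\end{lemma}

\begin{proof}
The cone $\mathcal W$ is rational, so it is generated by integer vectors. By hypothesis every $\delta_e$ vanishes on $\mathcal W$, and by (\ref{Corner}) so does every $c_p$. Apply Farkas' lemma to the form $-3\sum_e\delta_e-2\sum_{p\text{ negative}}c_p$. This gives $m_e$ and $n_p$ in the stated ranges, such that every $w_S$ has a nonpositive coefficient in
$$\sum_e m_e\delta_e+\sum_p n_pc_p=\sum_e(\log_2k_e)\,\delta_e.$$
That coefficient is the logarithm of the left side of (\ref{Product}).
\end{proof}

\section{Coordinates on Fibers}\label{Coordinates}

We will identify fibers with $J=[0,\infty]$. Write $u:r=(u^{-1}+r^{-1})^{-1}$. For $0<r<\infty$, the maps $u\mapsto u:r$ and $u\mapsto u+r$ take two copies of $J$ onto $[0,r]$ and $[r,\infty]$. They are our model for two fibers merging into one. A small adjustment makes the model smooth.

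Give $J$ the smooth structure in which $\tau(u)=-1/\log u$ is a chart at each end. Then $u\mapsto ku$ (for $k>0$), $u\mapsto u^2$ and $u\mapsto 1/u$ are diffeomorphisms. Fix a small $\epsilon>0$. For each $r$ choose an increasing diffeomorphism $\phi_r^+\colon J\to[r,\infty]$ equal to $u+r$ for $u\ge\epsilon$ and to $r\exp\tau(u)$ near $0$. Put
$$\phi_r^-(u)=1/\phi^+_{1/r}(1/u).$$
This equals $u:r$ for $u\le1/\epsilon$, and $r\exp\tau(u)$ near $\infty$. At its fixed end, each $\phi^\pm_r$ has the same Taylor series in $\tau$ as the identity. Indeed, $\log(u+r)-\log u=\log(1+r\exp(1/\tau))$ is flat as $\tau\to0^-$.

A {\it coordinate} on an interval is an increasing diffeomorphism onto $J$. Let an interval $I$ be divided at a point into a lower and an upper part, with coordinates $u^-$ and $u^+$. We say that these {\it match} if $\tau(u^-)$ and $\tau(u^+)$ together form a smooth function near the division point. In that case $\phi_r^-(u^-)$ and $\phi_r^+(u^+)$ together form a coordinate on $I$, which we denote by $u^-*_ru^+$. If the direction of $I$ is reversed, this relation persists once $r$ and all the coordinates are replaced by their reciprocals.

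We need one inequality for edges and one for each sign of double point.

\begin{lemma}\label{Inequalities}
For fixed positive values of the parameters, the following hold when $\epsilon$ is small enough.
\begin{enumerate}
\item[(a)] Let $I$ and $I'$ have coordinates $s=u^-*_ru^+$ and $s'=v^-*_{r'}v^+$, and let $k>r'/r$. The map $h\colon I\to I'$ given by $v^\pm=ku^\pm$ is a diffeomorphism, and $s'\circ h<ks$ in the interior of $I$.
\item[(b)] Let $I=I_1\cup I_2\cup I_3$, with coordinates $u_1,u_2,u_3$ on the three parts that match at both division points. Then
$$s_\alpha=u_1*_a(u_2*_{b'}u_3),\qquad s_\beta=(u_1*_{a'}u_2)*_bu_3$$
are coordinates on $I$, and in the interior of $I$
\begin{align*}
s_\beta<s_\alpha&\quad\text{if }(a',b,b')=(a,1,1),\\
s_\alpha<s_\beta&\quad\text{if }(a',b,b')=(2a,2,1)\text{ and }a<1/2.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
On both sides of the division point, $h$ is the map $\tau\mapsto\tau/(1-\tau\log k)$, so it is a diffeomorphism. In (b), the remark on Taylor series shows that $u_1$ matches $u_2*_{b'}u_3$ and that $u_1*_{a'}u_2$ matches $u_3$.

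We first check the inequalities with $u+r$ and $u:r$ in place of $\phi_r^\pm$. For (a) they read
$$ku+r'<k(u+r),\qquad (ku):r'<(ku):(kr)=k(u:r).$$
For (b), writing $u$ for the coordinate $u_i$ on $I_i$, we have
$$
\begin{array}{c|ccc}
 &I_1&I_2&I_3\\ \hline
s_\alpha&u:a&(u:b')+a&u+b'+a\\
s_\beta&\ (u:a'):b\ &\ (u+a'):b\ &u+b
\end{array}
$$
Let $g(u)=u:1=u/(1+u)$. In the first case the outer columns are clear, and the middle one says $g(u+a)<g(u)+a$, which holds because $g'<1$ on $(0,\infty)$. In the second case both outer columns reduce to $a<1$. For the middle one, concavity of $g$ gives
$$(u+2a):2=2g\Big(\frac{u+2a}2\Big)\ge g(u)+g(2a)>g(u)+a.$$
(The concavity step is a case of the series--parallel inequality; see \cite{AD}.)

All these inequalities are strict at the division points too. On a fixed neighborhood of the two ends of $I$, passing to $\phi_r^\pm$ changes neither side. On the compact remainder both sides change uniformly little as $\epsilon\to0$, so the strict inequalities persist.
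\end{proof}

\section{Foliation near the Branch Locus}\label{Foliation}

A {\it box} is a union of fibers of $V(B)$, identified with the cube $[0,1]^3$ cut open along at most two disjoint {\it slits}
$$\{x\ge x_i(y),\ z=z_i(y)\},\qquad 0<x_i(y),z_i(y)<1,$$
in such a way that the fibers are vertical and $(x,y,z)$ is positively oriented. The top, the bottom and the sides of the slits lie in the horizontal boundary. Every fiber has a box neighborhood in which the $z_i$ are constant. At a double point there are two slits, and the $x$-direction leads diagonally from $S_{123}$ to the opposite quadrant. The part of $V(B)$ over a thin band along an arc in an edge or in a sector is also a box.

A {\it foliation} will mean an integrable smooth plane field, transverse to the fibers and tangent to the horizontal boundary. Following its leaves over a path in a sector gives the {\it holonomy} from the first fiber to the last.

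\begin{lemma}\label{Band}
Suppose foliations are given near the faces $y=0$ and $y=1$ of a box with at most one slit. Let $h$ be an increasing diffeomorphism from the fiber over $(0,0)$ to the fiber over $(0,1)$. If there is a slit, suppose that $h$ takes the leaf containing it to the leaf containing it. Then the germs of the foliations extend to a foliation of the box with holonomy $h$ along $x=0$.
\end{lemma}

\begin{proof}
Near $y=0$, let $g_0$ be the projection along leaves to the first fiber, which is $[0,1]$. Near $y=1$, let $g_1$ be the projection to the second fiber followed by $h^{-1}$. Both have positive $z$-derivative, and they take the same constant values on the top, the bottom and the slit. Extend each to the box, keeping these properties, by composing with a smooth map of $y$ into the zone where it is defined. Now take the level sets of $(1-\psi(y))g_0+\psi(y)g_1$, where $\psi$ rises from $0$ near $y=0$ to $1$ near $y=1$.
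\end{proof}

Consider a path in the boundary of a subsurface of a sector, with coordinates on the fibers at its ends. Choose ``up'' along the path, replacing a coordinate by its reciprocal if it decreases upward, and traverse the path with the subsurface on the left. We say that the path has {\it gain at most $k$} if its holonomy satisfies $h(u)\le ku$ in these coordinates for $0<u<\infty$. It has {\it gain less than $k$} if the inequality is strict for all such $u$. The opposite choice of ``up'' replaces $h(u)$ by $1/h^{-1}(1/u)$, so both conditions are independent of the choice. Bounds on gains multiply under concatenation, and the resulting bound is strict if one of the factors is.

\begin{lemma}\label{Gains}
Let $k_e$ be as in Lemma \ref{Dual}. There is a foliation over a neighborhood of $\Gamma$ with the following property. The boundary of each sector, pushed slightly into the sector, is divided into paths with coordinates at the division points, so that
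\begin{enumerate}
\item[(1)] a path passing a vertex has gain at most $1$;
\item[(2)] a path along an outward edge $e$ has gain at most $k_e^{-1}$;
\item[(3)] a path along an inward edge $e$ has gain less than $k_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{Inequalities} finitely many times, so one $\epsilon$ will serve. Foliate a box around each vertex by horizontal planes. This identifies nearby fibers with subintervals of the fiber over the vertex. We give each half-edge a number $r$ and coordinates on its three sectors: matching coordinates $u^-,u^+$ on the outward ones, and $u^-*_ru^+$ on the inward one. The division points are placed beside the half-edges.

At an auxiliary vertex take $r=1$ and the same coordinates for both half-edges. At a double point $p$ let $\lambda=2^{n_p}$, and give $\alpha,\alpha',\beta,\beta'$ the numbers
$$
(a,a',b,b')=\begin{cases}(\lambda,\ \lambda,\ 1,\ 1)&\text{if $p$ is positive},\\
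(1/\lambda,\ 2/\lambda,\ 2,\ 1)&\text{if $p$ is negative}.\end{cases}
$$
In the second case $a\le1/4$. Choose matching coordinates $u_1,u_2,u_3$ for $S_1,S_2,S_3$. Use $u_1*_{a'}u_2$ for $S_{12}$ and $u_2*_{b'}u_3$ for $S_{23}$. For $S_{123}$ use $s_\alpha$ beside $\alpha$ and $s_\beta$ beside $\beta$. Only $S_{123}$ changes coordinate at $p$. Its boundary passes from $\alpha$ to $\beta$ if $p$ is positive, and from $\beta$ to $\alpha$ if $p$ is negative. In both cases Lemma \ref{Inequalities}(b) gives (1).

Next choose ``up'' along an edge $e$, and take reciprocals of the data at an end if the choice there disagrees. Let $r$ and $r'$ be the resulting numbers at the initial and terminal ends. Each end contributes a factor to $r'/r$: its number if $e$ points toward the vertex, and the reciprocal otherwise. Reversing ``up'' inverts the number and reverses $e$, so the factor may be computed with the choice made at the vertex. For $\alpha,\alpha',\beta,\beta'$ the factors are $\lambda,1/\lambda,1,1$ at a positive point and $\lambda,2/\lambda,2,1$ at a negative one. Comparing with (\ref{Multiplier}), we get
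$$r'/r\le 4\cdot2^{-m_e}k_e<k_e.$$
By Lemma \ref{Band}, extend the foliation along $e$ so that its holonomy is the map $h$ of Lemma \ref{Inequalities}(a) with $k=k_e$. That lemma gives (3). The boundaries of the outward sectors run along $e$ backward, so their holonomy is multiplication by $k_e^{-1}$. This gives (2).
\end{proof}

\section{Filling and Purification}\label{Filling}

It remains to extend the foliation across the sectors and to make the result pure.

\begin{lemma}\label{Fill}
Let $S\subset B-\Gamma$ be a compact connected surface with nonempty boundary, and let a foliation be given near the fibers over $\partial S$. Suppose that $\partial S$ is divided into paths with gains at most $k_1,\dots,k_n$, where $k_1\cdots k_n\le1$. Then the germ of the foliation extends to a positive contamination over $S$. If one of the bounds on the gains is strict, the extension can be chosen pure over a nonempty open set.
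\end{lemma}

\begin{proof}
Cut $S$ into a disc $D$ along disjoint arcs that end next to division points, and carry the coordinates to their endpoints along leaves. By Lemma \ref{Band}, extend the foliation along each arc so that its holonomy preserves the coordinates, taken to increase upward. Both copies of the arc in $\partial D$ then have gain at most $1$. Trivialize $V(B)$ over $D$ as $D\times[0,1]$, with polar coordinates $(\rho,\theta)$ on $D$. Multiplying the bounds shows that the holonomy around $\partial D$ satisfies $h(z)\le z$. In the strict case $h(z)<z$ for $0<z<1$.

Let $\psi\colon[0,2\pi]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $2\pi$. The curves
$$z=(1-\psi(\theta))z_0+\psi(\theta)h(z_0),\qquad 0\le z_0\le1,$$
are the solutions of an equation $dz+f(\theta,z)\,d\theta=0$. Here $f$ is smooth and nonnegative on $S^1\times[0,1]$ and vanishes at $z=0,1$. In the strict case $f>0$ wherever $\psi'>0$ and $0<z<1$.

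Over a collar of $\partial D$ this equation defines a foliation with holonomy $h$. It therefore differs from the given one by a diffeomorphism that is increasing on each fiber. Linear interpolation with the identity extends the germ of this diffeomorphism over $D$, so after a change of trivialization the two foliations agree near $\partial D$. Now put $\omega=dz+\chi(\rho)f\,d\theta$, where $\chi$ is nondecreasing, $0$ near the center and $1$ near $\partial D$. Then
$$\omega\wedge d\omega=\chi'f\,d\rho\wedge d\theta\wedge dz,$$
which proves both assertions.
\end{proof}

\begin{lemma}\label{Purify}
Let a positive contamination $\xi$ be contact at all interior points of a box that lie near the face $x=0$. Then $\xi$ can be changed inside the box to a positive contamination that is contact throughout the interior of the box, and wherever $\xi$ was contact.
\end{lemma}

\begin{proof}
From any point of the box we can follow $\xi$ back to the face $x=0$, keeping $y$ constant. Take the height of the point reached as a new $z$. Since $\xi$ is tangent to the slits, the new coordinates again describe a box. In them $\xi=\ker(dz+f\,dy)$, where $K=\partial f/\partial x$ is nonnegative, and positive exactly where $\xi$ is contact.

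Choose a smooth function $\Psi\colon[0,1]^3\to[0,1/2]$ that vanishes to infinite order on the faces and the slits and is positive elsewhere. Each derivative of $K$ is bounded, so $\Psi K$ is smooth on the uncut cube. Put
$$
P(y,z)=\int_0^1\Psi\,dx,\qquad Q(y,z)=\int_0^1\Psi K\,dx,\qquad G=\int_0^x\Psi\,(Q-PK)\,dx.
$$
Then $G$ is smooth on the cube and vanishes at $x=1$. Hence it vanishes to infinite order on all the faces. It also vanishes on the slits, since these are unions of $x$-segments that end at $x=1$ and on which $\Psi=0$. So $\ker(dz+(f+G)\,dy)$ is tangent to the horizontal boundary and fits smoothly with $\xi$ outside the box. Finally,
$$\frac{\partial(f+G)}{\partial x}=(1-P\Psi)K+Q\Psi.$$
The first term is at least $K/2$. The second is nonnegative, and it is positive in the interior of the box, where $Q>0$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainWeights}]
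We may assume that $B$ is connected. We first find a positive contamination that is pure over an open set $O$ which contains $\Gamma$ and meets every sector.

Suppose $\Gamma\ne\emptyset$. By (\ref{Product}) and Lemma \ref{Fill}, the foliation of Lemma \ref{Gains} extends to a positive contamination on $V(B)$. Every sector with an inward edge contains a nonempty open set over which it is pure. Any point $q\in\Gamma$ can be reached from such a set by an embedded arc in that sector, arriving transversely to $\Gamma$ from the inward side (from $S_{123}$, if $q$ is a double point). Over a thin neighborhood of the arc lies a box that satisfies the hypothesis of Lemma \ref{Purify} and is a neighborhood of the fiber over $q$. Finitely many of these neighborhoods cover $\Gamma$. Applying the lemma to each in turn gives purity over a neighborhood $O$ of $\Gamma$.

Suppose $\Gamma=\emptyset$. Since $B$ is not a sphere or a projective plane, it contains a nonseparating annulus. Foliate over the annulus with holonomy $u\mapsto2u$. The two boundary circles of its complement have holonomies $u\mapsto2u$ and $u\mapsto u/2$. On the second circle use the coordinate $u^2$, which the holonomy divides by $4$. The gains are then at most $2$ and less than $1/2$, so Lemma \ref{Fill} provides the contamination and the set $O$.

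In both cases each point of $B-O$ is interior to a rectangle in its own sector with one side in $O$. Cover the compact set $B-O$ by the interiors of finitely many such rectangles, and apply Lemma \ref{Purify} to the boxes over them. The result is pure.
\end{proof}

Together with Lemma \ref{Surface}, this proves Theorem \ref{Main}. We end by showing that the two exceptions are necessary. This is a form of Reeb stability for confoliations; compare \cite{ET}.

\begin{prop}\label{Sphere}
An unbranched sphere or projective plane carries no pure positive contamination.
\end{prop}

\begin{proof}
By passing to the double cover, it suffices to treat the sphere. Trivialize $V(B)$ over a hemisphere by following the plane field along radii. The plane field becomes $\ker(dz+f\,d\theta)$, with $f=0$ at $\rho=0$. Purity gives $\partial f/\partial\rho>0$ for $\rho>0$ and $0<z<1$. So the holonomy around the boundary of the hemisphere moves every interior point of the fiber down. The other hemisphere gives the same conclusion for the inverse map, a contradiction.
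\end{proof}

\end{document}
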